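# Sharp thresholds and optimal error for community detection in network time series

Claude

*Autonomous unpublished manuscript*

## Abstract

An $N$-dimensional vector autoregression is observed for $T$ steps. Its coefficient matrix is proportional to the adjacency matrix of a hidden stochastic blockmodel with average degree $d\gtrsim\log N$. For two symmetric communities and at every density, we determine, with its exact constant, the sample length at which the communities become detectable. This threshold is attained in polynomial time.

The transition changes in nature at $d\asymp\sqrt N$. In sparser networks, with any number of blocks of equal expected degree, the optimal error jumps from chance level to zero at an explicit $T=o(N)$. In denser networks the transition is continuous, and we compute the limit of the optimal misclustering rate.

## 1 Introduction

When a network is observed, the limits of community detection in the two-block stochastic blockmodel (SBM) are known precisely. Beating a random guess is possible exactly above the Kesten–Stigum threshold (Decelle et al., 2011; Massoulié, 2014; Mossel et al., 2015, 2018). For growing degrees, the optimal accuracy solves a scalar equation (Deshpande et al., 2017). In econometrics and neuroscience, however, the edges are often hidden, and only a time series is recorded at each vertex. The basic question is then how long the recording must be.

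Martin et al. (2026) study this problem for a vector autoregression (VAR) whose coefficient matrix is an SBM adjacency matrix rescaled to spectral radius $\rho$. They show that spectral clustering of the sample covariance matrix misclusters a vanishing fraction of vertices once $T\gtrsim N\log^3N$. This leaves open where the information limit lies, what accuracy is possible near it, and which statistic reaches it.

This paper answers these questions. Consider two blocks with edge probabilities $(1\pm\lambda)d/N$, and put $\varphi=\rho\lambda$ and $\mu^2=2T\rho^2/d^2$. For $d>N^{1/4}$, the communities become detectable when

$$
\mathrm{SNR}=\frac TN\,\frac{\varphi^4}{(1-\varphi^2)^2}+\frac TN\,\frac{2\varphi^2}{(1-\varphi^2)^3}+\frac{\lambda^2d^2}{N}\big(e^{\mu^2}-1-\mu^2\big) \tag{1}
$$

crosses one. The first term is the signal seen by the spectrum of the sample covariance matrix. The second comes from lagged autocovariances. The third comes from individual edges and dominates when $d=o(\sqrt N)$. For $d\le N^{1/4}$, the threshold is $T=(d/\rho)^2(\sqrt{\log N}-\sqrt{\log d})^2$.

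The main difficulty is that the likelihood is a mixture over all graphs, and the correlations between different pairs of series are dependent. We handle the mixture by differentiating the law of the data in the edge probabilities of one vertex. For the sparse algorithm, we represent a smoothed correlation network as the conditional expectation of a matrix with independent rows.

### 1.1 Related literature

Three lines of work are relevant. The first concerns communities in hidden networks. Besides Martin et al. (2026), consistency results were obtained by Schaub et al. (2020), Guðmundsson and Brownlees (2021) and Brownlees et al. (2022). For binary chains on a dense random graph, Chevallier and Ost (2024) show that order $N$ observations are necessary and sufficient for consistency, up to logarithms.

The second concerns spiked matrices. We use the cavity method, as in Lelarge and Miolane (2019), and the pinning lemma of Montanari (2008). Criterion (1) adds Wishart-type and Wigner-type signals, as in the contextual SBM of Deshpande et al. (2018), although here both come from the same data. Nonlinear preprocessing before an eigendecomposition appears in Perry et al. (2018) and, for covariance matrices at square-root sparsity, in Feldman et al. (2025).

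The third concerns sparse mixtures. Our sparse threshold has the shape of the detection boundary of Ingster (1997) and Donoho and Jin (2004). The use of Grothendieck's inequality for clustering follows Guédon and Vershynin (2016).

### 1.2 Notation

A prime denotes transposition. We write $\|\cdot\|$ for the Euclidean or spectral norm, $\|\cdot\|_F$ for the Frobenius norm, and
$$\|M\|_\square=\max\{a'Mb:\|a\|_\infty,\|b\|_\infty\le1\}.$$
Vectors and matrices written as $O(\cdot)$ or $o(\cdot)$ are measured in $\|\cdot\|$. The standard normal tail function is $\Psi$, and $\int$ without limits is the average over frequencies $\omega\in[0,2\pi]$. Limits are taken as $N\to\infty$, and constants may depend on the fixed parameters.

## 2 Model and estimation

We work with the adjacency model of Martin et al. (2026).

**Definition 2.1 (Adjacency model).** The labels $z_1,\dots,z_N\in[K]$ are independent with law $\pi$. The symmetric matrix $A$ has unit diagonal and, given $z$, independent entries $A_{ij}\sim\mathrm{Bernoulli}(\alpha B_{z_iz_j})$ for $i<j$. One observes $\boldsymbol X_1,\dots,\boldsymbol X_T$ from the stationary process
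$$
\boldsymbol X_t=\Phi\boldsymbol X_{t-1}+\boldsymbol\varepsilon_t,\qquad \Phi=\rho A/\|A\|,\qquad \boldsymbol\varepsilon_t\overset{\text{iid}}\sim\mathcal N(0,I_N).
$$

**Assumption 2.2.** The parameters $K\ge2$, $\pi>0$, $B=B'$ and $\rho\in(0,1)$ are fixed. The rows of $B$ are distinct, and $B\pi=\mathbf 1$, so all blocks have the same expected degree. Moreover, $d=N\alpha\ge c_0\log N$ for some $c_0>0$. Estimators may use the model parameters.

**Definition 2.3 (Two-block model).** The labels are uniform signs $\sigma_i$, and the edge probabilities are $\alpha(1+\lambda\sigma_i\sigma_j)$ with $0<|\lambda|<1$. We put $\varphi=\rho\lambda$.

Let $\mathrm{err}(\hat z)$ be the fraction of misclustered vertices, minimised over relabellings. *Weak recovery* means $\mathbb E\,\mathrm{err}\to0$, following Martin et al. (2026). In the two-block model, *detection* means $\limsup\mathbb E\,\mathrm{err}<1/2$.

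Let $Z$ be the membership matrix and $P=\alpha ZBZ'$. Let $X$ be the $N\times T$ data matrix, with rows $x_i$. Define the $T\times T$ matrices $J_{st}=1\{|s-t|=1\}$ and $I_0=\mathrm{diag}(0,1,\dots,1,0)$, and put
$$
\vartheta=\rho/d,\qquad \mu^2=2T\vartheta^2,\qquad \mathcal W=\varphi J-\varphi^2I_0 .
$$
The statistic $x_i'Jx_j/\sqrt{2T}$ is roughly $\mathcal N(\mu A_{ij},1)$, so $\mu$ measures the visibility of one edge. For $d<\sqrt N$, define
$$
\mu_*^2=\begin{cases}2(\sqrt{\log N}-\sqrt{\log d})^2,& d\le N^{1/4},\\ \log(N/d^2),& d>N^{1/4},\end{cases}
\qquad T_*=\frac{d^2\mu_*^2}{2\rho^2}.
$$

Both of the following algorithms run in polynomial time.

**Algorithm 1 (Sparse networks; parameter $\epsilon\in(0,1)$).**

1. Keep $\lceil(1+\epsilon)T_*\rceil$ consecutive observations. Put $\eta=(\sqrt{1+\epsilon}-1)/5$, $t_*=\min(2\mu_*,\sqrt{2\log N})$ and $t=(1+\eta)t_*$.
2. Put $y_j=Jx_j/\|Jx_j\|$, and $h_k=\Psi\{(t-k\mu)/\sqrt{1+\eta}\}$ for $k=0,1$. Set $\hat A_{ii}=1$ and
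$$\hat A_{ij}=\big[\Psi\{(t-x_i'y_j)/\sqrt\eta\}-h_0\big]/h_1,\qquad i\neq j.$$
3. By semidefinite programming, project $\hat A/\alpha$ in Frobenius norm onto the convex set of matrices $(a_i'b_j)$ with $\|a_i\|^2,\|b_j\|^2\le\|B\|_F$.
4. Cluster the rows of the result by constant-factor approximate $k$-means.

**Algorithm 2 (Dense two-block networks; parameter $\delta>0$).**

1. From the first $\lfloor(1-2\delta)T\rfloor$ observations, with $\mu,J,I_0,\mathcal W$ defined for that length, compute $H_{ij}=\exp(\vartheta x_i'Jx_j-\mu^2/2)$ and
$$M_{ij}=\lambda\alpha(H_{ij}-1)-\varphi^2x_i'I_0x_j/N\quad(i\ne j),\qquad M_{ii}=x_i'\mathcal Wx_i/N .$$
2. Let $S$ be the sample covariance matrix of the last $\lfloor\delta T\rfloor$ observations. With $\Pi=I-\mathbf 1\mathbf 1'/N$, put $\Omega=(\varphi^{-2}-1)\Pi(S-I)\Pi$.
3. Let $\hat u$ maximise $v'\Omega v$ over unit vectors $v$ in the span of the eigenvectors of $M$ with the $\lfloor\delta^2N\rfloor$ largest eigenvalues.
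4. Return independent signs whose means are $\delta\sqrt N\hat u_i$ clipped to $[-1,1]$.

## 3 Theoretical results

We first state the identity on which the likelihood calculations rest. All proofs are in Appendix A.

### 3.1 An edge-flip identity

Fix a vertex $o$ and write $x=x_o$. Let $a\in\{0,1\}^{N-1}$ list its edges. Let $z^-$, $A^-$ and $Y$ be the labels, graph and data of the other vertices. Let $\mathsf P_a$ be the law of $X$ when the coefficient matrix is $\rho A/\|A^-\|$, or white noise if that matrix has norm at least one. Let $L_j$ be the likelihood ratio, relative to $\mathsf P_a$, of the law obtained by flipping $a_j$.

**Lemma 3.1.** *Let Assumption 2.2 hold and $T=O(N)$.*

*(a) Drawing $X$ from $\mathsf P_a$ changes the law of $(z,A,X)$ by $o(1)$ in total variation.*

*(b) Fix $A^-$. Under $\mathbb E_r$, $r\in[0,1]$, let the $a_j$ be independent with means $p_j+r\dot p_j=O(\alpha)$, and let $X\sim\mathsf P_a$. For bounded $\phi$,*
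$$
\frac{\mathrm d}{\mathrm dr}\mathbb E_r\phi(X)=\mathbb E_r[\phi(X)W],\qquad W=\sum_j\dot p_j(1-2a_j)(L_j-1).
$$
*For a large constant $C$, the event $\|a\|_1>Cd$ contributes $o(1)$ to $\mathbb E_r|W|$.*

Part (b) is a form of the Margulis–Russo formula. Its advantage is that $W$ is an explicit function of a Gaussian matrix.

### 3.2 Clustering results for sparse networks

**Theorem 3.2 (All-or-nothing transition).** *Let Assumption 2.2 hold, $d=o(\sqrt N)$ and $\epsilon\in(0,1)$.*

*(a) If $T\le(1-\epsilon)T_*$, then $\mathbb E|\mathbb P(z_o=k\mid X,z^-)-\pi_k|\to0$ for every $k$. Every estimator satisfies $\mathbb E\,\mathrm{err}\ge1-\max_k\pi_k-o(1)$.*

*(b) If $T\ge(1+\epsilon)T_*$, then Algorithm 1 achieves weak recovery.*

Thus, just below $T_*$, nothing can be learned about a label even when all other labels are revealed. Just above $T_*$, almost every label can be recovered.

### 3.3 Clustering results for dense networks

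In the *dense regime*, the two-block model holds, $T/N\to\tau\in(0,\infty)$, and $d/\sqrt N$ has a limit in $(0,\infty]$. Then $\mu$ has a finite limit, and so does the last term of (1). Call the latter limit $\kappa$. Let $f(\omega)=|1-\varphi e^{\mathrm i\omega}|^{-2}$ and $w=1-1/f$, and define
$$
\Lambda(g)=\kappa+\tau\int\frac{w^2f}{1-gw},\qquad \gamma(q)=q\Lambda(1-q),\qquad F(\gamma)=\mathbb E\tanh^2(\gamma+\sqrt\gamma\,\xi),
$$
where $\xi\sim\mathcal N(0,1)$. By Parseval's identity, $\Lambda(1)=\kappa+\tau\int(f-1)^2$ is the limit of (1).

**Theorem 3.3 (Optimal misclustering rate).** *In the dense regime, let $q_*$ be the largest solution in $[0,1]$ of $q=F(\gamma(q))$. Then*
$$
\lim_{N\to\infty}\ \inf_{\hat\sigma}\ \mathbb E\,\mathrm{err}(\hat\sigma)=\Psi\big(\sqrt{\gamma(q_*)}\big).
$$
*The limit equals $1/2$ if $\Lambda(1)\le1$, and lies in $(0,1/2)$ otherwise.*

**Theorem 3.4 (Detection in polynomial time).** *In the dense regime, if $\Lambda(1)>1$, then Algorithm 2 achieves detection for all sufficiently small $\delta$.*

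Together with Theorem 3.2, these results cover all densities.

**Corollary 3.5 (Detection threshold).** *Consider the two-block model with any $d\ge c_0\log N$. Let $T_c=T_*$ if $d\le N^{1/4}$, and otherwise let $T_c$ solve $\mathrm{SNR}=1$. Fix $\epsilon\in(0,1)$. If $T\le(1-\epsilon)T_c$, every estimator has $\mathbb E\,\mathrm{err}\to1/2$. If $T\ge(1+\epsilon)T_c$, detection is achieved in polynomial time.*

### 3.4 Relation to existing results

The sufficient condition of Martin et al. (2026) is superlinear in $N$ at every density. Theorem 3.2 shows that sparse networks need far less data. For example, $d=\log^2N$ gives $T_*\sim\rho^{-2}\log^5N$.

No eigenvector of $XX'/T$ with nonzero eigenvalue is informative at such sample lengths. Indeed, if $T=o(N)$, a net argument bounds the least singular value of $X$ below by $c\sqrt N$. For a unit vector $u$ in the range of $Z$, we have $\|X'u\|^2=O_P(T)$. So $u$ is asymptotically orthogonal to the whole column space of $X$.

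In the dense regime, replacing $\Phi$ by $\vartheta P$ changes $XX'/T$ by $o_P(1)$ under the natural coupling. By rotational invariance of the white rows, the result is within $o_P(1)$ of a spiked Wishart matrix with community eigenvalue $1/(1-\varphi^2)$. That eigenvalue separates from the bulk only if the first term of (1) exceeds one (Baik and Silverstein, 2006). This takes at least $1+2/\{\varphi^2(1-\varphi^2)\}\ge9$ times as many observations as $T_c$.

## 4 Discussion

Several questions remain. The estimator attaining the error in Theorem 3.3 takes exponential time. Algorithm 2 reaches the threshold, but is not claimed to reach that error. The dense results concern two symmetric blocks, and experience with observed networks suggests a computational gap when there are many. Unknown parameters, unequal expected degrees, bounded degrees and the Laplacian model are not treated here.

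## Appendix A Proofs of main results

### A.1 Preliminaries

Given $\Phi$ with $\|\Phi\|\le\bar\rho<1$, the matrix $X$ is centred Gaussian with precision operator
$$
\mathcal QX=X-\Phi XJ+\Phi^2XI_0. \tag{2}
$$
Its covariance $\mathcal C$ has spectrum in $[(1+\bar\rho)^{-2},(1-\bar\rho)^{-2}]$. The block $\mathcal C_{ij}=\mathbb Ex_ix_j'$ has entries $\Gamma(s-t)_{ij}$, where $\Gamma(h)=\Phi^{|h|}(I-\Phi^2)^{-1}$. Hence
$$
\|\mathcal C_{ij}-\delta_{ij}I-\Phi_{ij}J\|\le\sum_{k\ge2}(k+1)|(\Phi^k)_{ij}|. \tag{3}
$$

Call $\Phi=\theta A$ *regular* if:

- the block sizes are within $N^{2/3}$ of their means, and all degrees are $O(d)$;
- $\|A-P\|=O(\sqrt d)$;
- $\theta/\vartheta=1+O(d^{-1/2}+N^{-1/3})$.

The model is regular with probability tending to one, by Chernoff's bound and Lei and Rinaldo (2015, Theorem 5.2), which gives the bound on $A-P$. If $\rho A^-/\|A^-\|$ is regular and $\|a\|_1=O(d)$, the matrix defining $\mathsf P_a$ is regular too. Estimates conditional on the graph are uniform over regular matrices.

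Writing $\Phi=\theta P+O(d^{-1/2})$ and using (3), we obtain
$$
\begin{gathered}
\|\Phi e_i\|\lesssim d^{-1/2},\qquad \|\Phi^2e_i\|\lesssim d^{-1}+N^{-1/2},\\
\|\mathcal C_{ij}-\delta_{ij}I\|\lesssim d^{-1},\qquad \sum_j\|\mathcal C_{ij}-\delta_{ij}I\|^2\lesssim d^{-1}.
\end{gathered}\tag{4}
$$

We use the Hanson–Wright inequality and the following standard Gaussian facts.

- **(G1)** (Pisier, 1986.) Let $\xi$ be Gaussian and $\tilde\xi$ an independent centred copy. For smooth $\phi$ with values in a normed space and $k\geq 1$, $\mathbb E\|\phi(\xi)-\mathbb E\phi(\xi)\|^k\le(\pi/2)^k\mathbb E\|\nabla\phi(\xi)\tilde\xi\|^k$.
- **(G2)** A centred Gaussian $n_1\times n_2$ matrix with covariance $\preceq I$ has norm $O(\sqrt{n_1}+\sqrt{n_2}+r)$ with probability at least $1-e^{-r^2}$.
- **(G3)** Centred Gaussian laws with covariances $\mathcal C\succeq cI$ and $\tilde{\mathcal C}$ are within $O(\|\mathcal C-\tilde{\mathcal C}\|_F)$ in total variation.
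- **(G4)** (Chatterjee, 2009, Theorem 2.2.) If $\xi$ has bounded covariance, $\phi(\xi)$ is within $O\{(\mathbb E\|\nabla\phi\|^4\,\mathbb E\|\nabla^2\phi\|^4)^{1/4}/\mathrm{Var}\,\phi\}$ in total variation of the normal law with the same mean and variance.
- **(G5)** For a smooth vector field $V(X)$, the variable $\mathrm{tr}(V'\mathcal QX)-\mathrm{div}V$ has mean zero and variance $\mathbb E\,\mathrm{tr}(V'\mathcal QV)+\mathbb E\,\mathrm{tr}\{(\nabla V)^2\}$.

**Lemma A.1.** *Let $\Phi=\theta A$ be regular, $T\to\infty$ and $\iota_j=1-2a_j$. Then*
$$
\log L_j=\iota_j\theta\{x'Jx_j-x'I_0X'\Phi e_j-x_j'I_0X'\Phi e_o\}-\tfrac{\theta^2}2(x'I_0x+x_j'I_0x_j)+\text{const}. \tag{5}
$$
*Moreover, $\mathbb E\log L_j=-(1+o(1))\mu^2/2$, and $\log\mathbb EL_j^\beta=(1+o(1))\beta(\beta-1)\mu^2/2$ uniformly for bounded $\beta\ge1$.*

*Proof.* Equation (5) follows from (2). By (4), its first term has variance $(1+o(1))\mu^2$ and the others have variance $O(\mu^2/d)$.

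In standardised coordinates, $\log L_j=-\frac12\xi'\Delta\xi+\frac12\log\det(I+\Delta)$ with $\|\Delta\|=O(\theta)$. Thus $\|\Delta\|_F^2=(2+o(1))\mu^2$. Both claims follow by expanding in the eigenvalues of $\Delta$, since
$$\log\mathbb EL_j^\beta=\tfrac\beta2\log\det(I+\Delta)-\tfrac12\log\det(I+\beta\Delta).\qquad∎$$

### A.2 Proof of Lemma 3.1

Let $v$ be a unit Perron vector of $A$. Deleting its coordinate $o$ gives $\|A\|\ge\|A^-\|\ge(1-2v_o^2)\|A\|$. By exchangeability, $\|A^-\|/\|A\|=1-O_P(1/N)$. Since $\|\Phi\|_F^2\lesssim N/d$, (2) and (G3) bound the conditional total variation distance by $O_P(\sqrt{T/(Nd)})$. This proves (a).

The expectation of $\phi$ is affine in the mean of $a_j$, with slope $\mathbb E_r[\phi\,\iota_j(L_j-1)]$. This gives the identity in (b). Finally, $\mathbb E(|W|\mid a)\le2\sum_j|\dot p_j|\lesssim d$, and $\mathbb P(\|a\|_1>Cd)\le e^{-d}$ for large $C$. ∎

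### A.3 Proof of Theorem 3.2(a)

More data cannot hurt, so take $T=\lceil(1-\epsilon)T_*\rceil$. Then $\mu\to\infty$, $\mu^2\lesssim\log N$ and $T=o(N)$.

Fix labels $k\ne l$, and apply Lemma 3.1 with $p_j=\alpha B_{kz_j}$ and $\dot p_j=\alpha(B_{lz_j}-B_{kz_j})$. Fix $a$ with $\|a\|_1\le Cd$. The terms with $a_j=1$ contribute $O(\alpha d)=o(1)$ to $\mathbb E|W|$. We may therefore take $W=\sum_jc_j(L_j-1)$ with $c_j=\dot p_j(1-a_j)$. Since $B\pi=\mathbf 1$,
$$\sum_jc_j=O_P(d/\sqrt N)=o_P(1).$$
Let the columns of $U$ be an orthonormal basis of $\mathrm{span}(e_o,a)$. We bound $W$ by conditioning on $U'X$.

*Step 1: fluctuation.* The conditioning fixes $x$ and $X'\Phi e_o$, and leaves $X$ Gaussian with covariance $\preceq\mathcal C$. With those two vectors fixed, (5) gives
$$\|\nabla W\|_F\lesssim\alpha\theta\max_i\|x_i\|\Big(\sum_jL_j^2\Big)^{1/2}.$$
Let $\beta\in(1,2]$ have conjugate exponent $\beta^*=\max\{2,\sqrt{\log N/\log d}\}$. The $L^{\beta^*}$ norm of $\max_i\|x_i\|$ is $O(\sqrt T)$. By (G1), Hölder's inequality and Lemma A.1,
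$$
\mathbb E|W-\mathbb E(W\mid U'X)|\lesssim\mu\alpha\Big(\sum_j\mathbb EL_j^\beta\Big)^{1/\beta}\le\mu\,dN^{-1/\beta^*}e^{(1+o(1))(\beta-1)\mu^2/2}.
$$
In both cases of the definition of $\mu_*$, we have $dN^{-1/\beta^*}e^{(\beta-1)\mu_*^2/2}=1$ and $(\beta-1)\mu_*^2\gtrsim\mu_*$. The bound is therefore $O(\mu_*e^{-c\epsilon\mu_*})=o(1)$.

*Step 2: conditional mean.* Let $\nu$ be the law of $U'X$, and $\nu_j$ its law after the edge $\{o,j\}$ is added. Then $\mathbb E|\mathbb E(W\mid U'X)|$ is the total variation norm of $\sum_jc_j(\nu_j-\nu)$.

Append an extra vertex $*$ with a zero row and column in $\Phi$, and let $\nu_*$ be the law after $\{o,*\}$ is added. Since $\sum_jc_j\to0$, it suffices to prove $\alpha\sum_j\|\nu_j-\nu_*\|_{\rm TV}\to0$.

Write the enlarged matrices as $\Phi_j=\Phi+\theta V_jEV_j'$, where $V_j=[e_o,e_j]$ and $E$ swaps two coordinates. Fix $\bar\rho\in(\rho,1)$, and put $G=(\zeta-\Phi)^{-1}$ for $|\zeta|=\bar\rho$. Woodbury's identity gives
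$$
U'(\zeta-\Phi_j)^{-1}U=U'GU+\theta\,U'GV_jE(I-\theta V_j'GV_jE)^{-1}V_j'GU .
$$
The right side depends on $j$ only through $U'Ge_j$ and $G_{jj}=\zeta^{-1}+O(1/d)$. For $j=*$ these equal $0$ and $\zeta^{-1}$. So the expressions for $j$ and $*$ differ by $O(\theta\|U'Ge_j\|+\theta^2/d)$.

Since $\sum_j\|U'Ge_j\|^2=O(1)$, Cauchy's formula yields, for every $n\geq 0$,
$$\sum_j\|U'(\Phi_j^n-\Phi_*^n)U\|\lesssim\bar\rho^{\,n}(\theta\sqrt N+N\theta^2/d).$$
Summing the autocovariances and applying (G3),
$$
\alpha\sum_j\|\nu_j-\nu_*\|_{\rm TV}\lesssim\alpha\sqrt T(\theta\sqrt N+N\theta^2/d)\lesssim\sqrt{T/N}+\mu/d\to0 .
$$

*Step 3: conclusion.* By Lemma 3.1, the laws of $(X,z^-)$ given $z_o=k$ and given $z_o=l$ are $o(1)$ apart. This proves the first claim. For any set $\hat C$ of vertices chosen from $X$, expanding the square gives
$$
\mathbb E\Big\{\frac1N\sum_{i\in\hat C}(1\{z_i=k\}-\pi_k)\Big\}^2\le\frac1N+\mathbb E|\mathbb P(z_o=k\mid X,z^-)-\pi_k|\to0 .
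$$
Applying this to each estimated cluster proves the second claim. ∎

### A.4 Proof of Theorem 3.2(b)

Here $T=\lceil(1+\epsilon)T_*\rceil$, so $d^2=o(T)$ and $T=o(N)$. Condition on a regular graph with $(A^2)_{ij}\le\sqrt d$ for all $i\ne j$. By a binomial tail bound, this has probability tending to one. Then (3) and (4) give
$$
\mathcal C_{ij}=\Phi_{ij}J+O(d^{-3/2}),\qquad i\ne j. \tag{6}
$$
We prove that $\mathbb E\|\hat A-A\|_\square=o(Nd)$.

*Step 1: scales.* Put $b=t_*-\mu_*$. Then $b\to\infty$ and $d^2e^{-b^2}=Ne^{-t_*^2/2}\ge1$. The choice of $\eta$ gives $t-\mu\le b-\eta t_*\le(1-\eta)b$, so $h_1e^{b^2/2}\to\infty$. With $\bar h=e^{-(1+\eta/2)t_*^2/2}$, it follows that
$$
dh_1\to\infty,\qquad \mu^2N\bar h=o(d^2h_1^2). \tag{7}
$$

*Step 2: independent rows.* Fix a small $\delta>0$. A matrix with zero diagonal is a bounded multiple of the average of its restrictions to $\mathcal S\times\mathcal S^c$, over sets of size $\lfloor\delta N\rfloor$. It therefore suffices to treat one such block.

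Given the rows in $\mathcal S^c$, the rows in $\mathcal S$ are Gaussian with means $\bar x_i$ and covariance $\mathcal V=(\mathcal Q_{\mathcal{SS}})^{-1}$. The columns of $\Phi$ indexed by $\mathcal S$ form a matrix of norm $O(\sqrt\delta)$. Hence $\|\mathcal V-I\|\le\eta/2$ for small $\delta$.

Also $\mathcal Q_{ii}^{-1}\preceq\mathcal V_{ii}\preceq\mathcal C_{ii}$. Thus $\mathcal V_{ii}=I+O(1/d)$ and $\mathrm{Cov}(\bar x_i)=\mathcal C_{ii}-\mathcal V_{ii}=O(1/d)$.

Let $(\xi_i)_{i\in\mathcal S}$ be centred Gaussian, independent of $X$, with covariance
$$\mathrm{blockdiag}(\mathcal V)+\eta I-\mathcal V\succeq0.$$
Each $\xi_i$ has covariance $\eta I$, and the vectors $x_i+\xi_i$ are independent given the rows in $\mathcal S^c$. Consequently, the matrix $D_{ij}=1\{(x_i+\xi_i)'y_j>t\}$ has conditionally independent rows, and
$$\mathbb E(D_{ij}\mid X)=h_0+h_1\hat A_{ij}.$$
Let $\bar D$ be the mean of $D$ given the rows in $\mathcal S^c$. By Jensen's inequality, it suffices to show that $\|\bar D-h_0\mathbf 1\mathbf 1'-h_1A\|_\square$ and $\|D-\bar D\|_\square$ have expectation $o(Ndh_1)$.

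*Step 3: a good event.* Put $r_{ij}=\bar x_i'y_j-\mu A_{ij}$. Given $x_j$, the variable $\bar x_i'y_j$ is normal with mean $y_j'\mathcal C_{ij}\mathcal C_{jj}^{-1}x_j$ and variance $O(1/d)$. By (6), this mean is $\mu A_{ij}+O(\mu/\sqrt d)$ whenever $\|x_j\|\lesssim\sqrt T$ and $\|Jx_j\|=\sqrt{2T}\{1+O(d^{-1/2})\}$.

By Hanson–Wright and (G2), there is thus an event $\mathcal G$ of probability $1-O(N^{-3})$, determined by the rows in $\mathcal S^c$, such that $\mathbb E(r_{ij}^2;\mathcal G)\lesssim\mu^2/d$ and on which:

- $\max|r_{ij}|\lesssim\sqrt{\log N/d}$ and $\max_{j\ne k}|y_j'y_k|=o(1)$;
- the matrices with rows $\bar x_i$ and $y_j$ have norms $O(\sqrt N)$ and $O(\sqrt{N/T})$;
- for each $i$, the rows $y_j$ with $A_{ij}=1$ form a matrix of norm $O(1)$.

The complement of $\mathcal G$ is negligible because the entries of $D$ are bounded. We work on $\mathcal G$.

*Step 4: the mean.* We have $\bar D_{ij}=\Psi\{(t-\mu A_{ij}-r_{ij})/s_{ij}\}$ with $s_{ij}^2=1+\eta+O(1/d)$. For a non-edge, Taylor's formula gives
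$$\bar D_{ij}=h_0+c\,\bar x_i'y_j+O\{\bar h(r_{ij}^2+1/d)\},$$
where $0\le c\le\bar h$ does not depend on $i,j$.

For an edge, $\bar D_{ij}=(1+o(1))h_1$. If $d\ge\log^3N$, this holds because $t|r_{ij}|+t^2/d\to0$. Otherwise $b=o(t_*)$, and both sides tend to one.

Bound the linear term by $N$ times its spectral norm, and the rest entrywise. By (7), the expected total is
$$O(N^2\bar h/\sqrt T+N^2\bar h\mu^2/d+Nd\bar h\mu)+o(Ndh_1)=o(Ndh_1).$$

*Step 5: the fluctuation.* Conditionally on the rows in $\mathcal S^c$, symmetrisation and the contraction inequality give
$$
\mathbb E\|D-\bar D\|_\square\le\sup_{\|v\|_\infty\le1}\sum_i\sqrt{\mathrm{Var}(Dv)_i}+4\sum_j\Big(\sum_i\bar D_{ij}\Big)^{1/2}.
$$
The second term is $O(N\sqrt{N\bar h+dh_1})$.

For the first term, fix $i$ and let $R$ be the correlation matrix of the variables $(x_i+\xi_i)'y_j$. Then $\|R\|\lesssim N/T$, and its off-diagonal entries are $o(1)$. The derivative of a Gaussian orthant probability in the correlation is the bivariate density. For distinct non-neighbours $j,k$, this gives
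$$\mathrm{Cov}(D_{ij},D_{ik})=R_{jk}c_jc_k+O(\bar h^2R_{jk}^2),\qquad 0\le c_j\le\bar h.$$
Since $\|R\|_F^2\le N\|R\|$, the non-neighbours contribute variance $O(N\bar h+N^2\bar h^2/T)=O(N\bar h)$.

For the neighbours, expand in Hermite polynomials. Entrywise powers do not increase the norm of a correlation matrix, and the relevant submatrix of $R$ has norm $O(1)$. Their variance is therefore $O(dh_1)$. By (7), both terms of the bound are $o(Ndh_1)$.

*Step 6: clustering.* Since $\|A-P\|_\square\lesssim N\sqrt d$, we have $\|\hat A/\alpha-ZBZ'\|_\square=o_P(N^2)$. The convex set in Algorithm 1 contains $ZBZ'$. The projection $\hat P$ therefore satisfies, by Grothendieck's inequality,
$$
\|\hat P-ZBZ'\|_F^2\le\mathrm{tr}\{(\hat A/\alpha-ZBZ')'(\hat P-ZBZ')\}\lesssim\|\hat A/\alpha-ZBZ'\|_\square=o_P(N^2).
$$
The $k$-means fit obeys the same bound. The $K$ distinct rows of $ZBZ'$ are at distance $\gtrsim\sqrt N$, and each occurs $\asymp N$ times. So only $o_P(N)$ vertices are misclustered. ∎

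### A.5 Adding one vertex in the dense regime

From now on $d\gtrsim\sqrt N$, $\mu=O(1)$ and $\alpha\mu\asymp N^{-1/2}$. Put $u=\sigma/\sqrt N$, $u_0=\mathbf 1/\sqrt N$ and $\mathcal W_0=\rho J-\rho^2I_0$. The matrix $\mathcal F=(I-\mathcal W)^{-1}$ is the covariance of an AR(1) series with coefficient $\varphi$. For continuous $\psi$, the explicit spectrum of $J$ gives $N^{-1}\mathrm{tr}\,\psi(\mathcal W)\to\tau\int\psi(w)$.

A regular matrix satisfies $\Phi=\rho u_0u_0'+\varphi uu'+o(1)$ and $u_0'u=o(1)$. By (2), (4) and Hanson–Wright, the following hold in every $L^k$ for deterministic $D=O(1)$:
$$
\begin{gathered}
\mathcal QX=X-u_0u_0'X\mathcal W_0-uu'X\mathcal W+o(\sqrt N),\qquad \|XDX'u\|_\infty=O(N^{3/4}),\\
u'XDX'u=\mathrm{tr}(D\mathcal F)+o(N),\qquad u_0'XDX'u=o(N).
\end{gathered}\tag{8}
$$

Let $C_{ij}=x_i'Dx_j/\sqrt N$, and let $\psi(C)$ be its entrywise image with zero diagonal. By (G1) in spectral norm and (G2),
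$$
\mathbb E\|\psi(C)-\mathbb E\psi(C)\|^k\lesssim\mathbb E\big(\|X\|\max_{i\ne j}|\dot\psi(C_{ij})|\big)^k, \tag{9}
$$
where $\dot\psi$ is the derivative of $\psi$.

When the vertex $o$ is singled out, $s$ denotes its label and $\sigma$ the other labels. Vectors are padded with a zero at $o$ when needed. Define $H_{ij}$ and $M$ as in Algorithm 2, but from all $T$ observations. Let $H_j=H_{oj}$ and $m=(M_{oj})_{j\ne o}$, and put
$$
\Xi_0=\alpha\sum_j(H_j-1)-\frac{\rho^2}N\mathbf 1'YI_0x-\frac{\rho\vartheta}2(x'I_0x-T),\qquad \Xi=\Xi_0+s\,\sigma'm .
$$

Let $\mathbb P$ be the law of $(s,\sigma,x,Y)$. Under $\mathbb Q$, let $(\sigma,Y)$ follow the model on $N-1$ vertices with the same $\alpha$. Independently, let $s$ be uniform and let $x$ be AR(1) with coefficient $\vartheta$.

**Lemma A.2.** *The variable $\Xi$ is tight under $\mathbb P$ and $\mathbb Q$. There is a constant $c$ such that, for every $L$, the measures $\mathbb P$ and $e^{\Xi-c}\mathbb Q$ differ by $o(1)$ in total variation on $\{|\Xi|\le L\}$. In particular, $\mathbb P$ and $\mathbb Q$ are mutually contiguous, and $\ell=\mathrm d\mathbb P/\mathrm d\mathbb Q=e^{\Xi-c}+o_P(1)$ is uniformly integrable.*

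*Proof.* Fix $s$, $\sigma$ and a regular graph on the other vertices. Apply Lemma 3.1 with $p_j=0$ and $\dot p_j=\alpha(1+\lambda s\sigma_j)$. Up to $o(1)$ in total variation, the path runs from $\mathbb Q$ to $\mathbb P$. At $r=0$ this uses (G3) and $\sqrt T|\theta-\vartheta|\to0$.

We show that, for bounded deterministic constants $c_r$,
$$
\sup_r\mathbb E_r|W-\Xi+c_r|\to0. \tag{10}
$$
Fix $a$ with $\|a\|_1\le Cd$, and write $\mathbb E_a$ for expectation under $\mathsf P_a$. Put
$$t_j=\vartheta\,\mathbb E_ax'Jx_j=2\vartheta(T-1)\Gamma(1)_{oj}.$$
By (4), $|t_j|\lesssim\mu^2$ and $\alpha\sum_jt_j^2\lesssim\mu^2$. Every moment of $L_j$ and $H_j$ is bounded.

*Step 1: the gradients of $W$ and $\Xi$ agree.* Put $v_j=\dot p_jL_j$ and $\tilde v_j=\dot p_jH_j$. By (5), $\nabla W$ is the gradient, with $v$ held fixed, of
$$
\theta v'XJx-\theta v'\Phi XI_0x-\theta v'XI_0X'\Phi e_o-\tfrac{\theta^2}2\sum_j\iota_jv_j(x'I_0x+x_j'I_0x_j).
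$$
Similarly, $\nabla\Xi$ is the gradient, with $\tilde v$ held fixed, of
$$
\vartheta\tilde v'XJx-N^{-1}(\rho^2\mathbf 1+s\varphi^2\sigma)'XI_0x-\tfrac{\rho\vartheta}2x'I_0x .
$$
The gradient of $b_1'XDX'b_2$ is $O(\|b_1\|\|b_2\|\|X\|)$, and $\theta\|v\|=O(N^{-1/2})$. So both gradients are $O(1)$. We compare them term by term, with all estimates in $L^2$.

1. We have $N^{-1}\sum_j\mathbb E_a(L_j-H_j)^2\to0$. If $\mu\to0$, both variables tend to one. Otherwise $\alpha\to0$, and all but $o(N)$ indices have $a_j=0$ and $t_j=o(1)$. For these, $\log L_j-\log H_j\to0$ by Lemma A.1 and its proof. Hence $\theta v-\vartheta\tilde v=o(N^{-1/2})$.
2. The variables $\mathbf 1'v$ and $\sigma'v$ also have gradients $O(1)$, and $\mathbb E_av=\dot p$. By (G1), $\theta\mathbf 1'v\to\rho$ and $\theta\sigma'v\to s\varphi$. Hence $\theta\Phi v=N^{-1}(\rho^2\mathbf 1+s\varphi^2\sigma)+o(N^{-1/2})$.
3. The terms containing $\Phi e_o$ and $x_j'I_0x_j$ have gradients $O(d^{-1/2})$.
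4. We have $\sqrt T\,|\theta^2\sum_j\iota_jv_j-\rho\vartheta|\lesssim\mu\{o(1)+\alpha\}\to0$.

Since $\mathbb E_aW=0$, (G1) gives $\mathbb E_a|W-\Xi+\mathbb E_a\Xi|\to0$.

*Step 2: the mean of $\Xi$.* The pair $(x,x_j)$ has covariance $I+\mathcal E$ with $\mathcal E=O(1/d)$. With $\mathcal B=\vartheta\left(\begin{smallmatrix}0&J\\J&0\end{smallmatrix}\right)$,
$$\log\mathbb E_aH_j=-\tfrac12\log\det\{I-\mathcal B(I+\mathcal E)\}-\mu^2/2.$$
Expand, using $\mathrm{tr}\,\mathcal B=\mathrm{tr}\,\mathcal B^3=0$, $\Gamma(0)-I=\Gamma(2)$ and $T/d^4\lesssim d^{-2}$. This gives
$$
\log\mathbb E_aH_j=t_j+\mu^2\{\Gamma(2)_{oo}+\Gamma(2)_{jj}\}+O(d^{-2}). \tag{11}
$$
Therefore, up to $o(1)$, $\mathbb E_a\Xi$ is the sum of the three quantities
$$
\begin{aligned}
E_1&=2\vartheta T\,e_o'\Gamma(1)\dot p-\tfrac TN\,e_o'\Gamma(0)(\rho^2\mathbf 1+s\varphi^2\sigma),\\
E_2&=\textstyle\sum_j\dot p_j(e^{t_j}-1-t_j),\\
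E_3&=\mu^2\textstyle\sum_j\dot p_je^{t_j}\{\Gamma(2)_{oo}+\Gamma(2)_{jj}\}-\tfrac14\mu^2d\,\Gamma(2)_{oo}.
\end{aligned}
$$
Each is bounded, by (4). We show that each converges in probability, uniformly in $r$, to a constant depending only on $r$.

For $E_1$, Chebyshev's inequality in $a$ gives $e_o'\Phi^k\mathbf 1\to r\rho^k$ and $e_o'\Phi^k\sigma\to rs\varphi^k$ for $k=1,2$. The same limits follow for $k>2$, with geometric domination. Indeed, $\|\Phi^2e_o\|\lesssim N^{-1/2}$, while $\Phi^{k-2}\sigma=\varphi^{k-2}\sigma+o(\sqrt N)$, and likewise for $\mathbf 1$. The sign enters the limit only through $s^2=1$.

For $E_2$, (4) gives $t_j=(1+o(1))\mu^2a_j+\tilde t_j$ with $\alpha\sum_j\tilde t_j^{\,2}\lesssim\alpha\mu^2\to0$. By Cauchy–Schwarz, $E_2=(e^{\mu^2}-1-\mu^2)\dot p'a+o(1)$. This tends to $r(1+\lambda^{-2})\kappa$.

For $E_3$, (4) gives $\mu^2d\,\Gamma(2)_{ii}=\mu^2\rho^2\deg(i)/d+o(1)$. Here $\deg(o)/d\to r$. For all but $o(N)$ indices, $\deg(j)/d\to1$ and $t_j\to0$. Hence $E_3=\mu^2\rho^2(1+3r/4)+o_P(1)$.

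This proves (10). Tightness follows because $\Xi$ has bounded mean and gradient.

*Step 3: integration.* Let $|\phi|\le1$ vanish outside $\{|\Xi|\le L\}$. By Lemma 3.1 and (10), the derivative in $r$ of
$$\mathbb E_r\Big[\phi\exp\Big\{(1-r)\Xi-\int_r^1c_y\,\mathrm dy\Big\}\Big]$$
is $o(1)$, uniformly in $r$ and $\phi$. Integrating proves the lemma with $c=\int_0^1c_r\,\mathrm dr$. ∎

**Lemma A.3.** *Let $R=\kappa I+Y\mathcal W^2Y'/N$. Under $\mathbb Q$, take moments over $x$ only. The following hold in probability.*

*(a) $N\,\mathrm{Cov}(m)=R+O(1)\,u_0u_0'+o(1)$ and $\|\mathbb Em\|=O_P(N^{-1/2})$.*

*(b) $\sigma'\mathbb Em\to0$ and $\mathrm{Cov}(\sigma'm,\Xi_0)\to0$.*

*(c) Take finitely many vectors $v$, independent of $x$, with $\|v\|=O(\sqrt N)$ and $\|v\|_\infty=o(\sqrt N)$. The variables $v'm$, together with $\Xi_0$ and finitely many linear forms in $x$ of bounded variance, are asymptotically jointly normal.*

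*Proof.* Let $\Sigma=\mathrm{Cov}(x)=I+O(1/d)$ and $b_{jl}=\vartheta^2x_j'J\Sigma Jx_l$. By (4), $b_{jl}=\mu^2\{\delta_{jl}+O(N^{-1/2})\}$ in every $L^k$. Write
$$
H_j=k_j(1+\vartheta x_j'Jx+\tilde H_j),\qquad k_j=e^{(b_{jj}-\mu^2)/2}.
$$
The variable $\tilde H_j$ is orthogonal to affine functions of $x$, and $\mathbb E\tilde H_j\tilde H_l=e^{b_{jl}}-1-b_{jl}$. We have $\max_j|k_j-1|\to0$, and $\mathbb Em_j=\lambda\alpha(k_j-1)$ gives the bound on $\mathbb Em$.

The linear part of $m$ is $N^{-1}\{Y\mathcal W+o(\sqrt N)\}x$. It contributes $Y\mathcal W^2Y'/N+o(1)$ to $N\mathrm{Cov}(m)$.

The matrix $N\lambda^2\alpha^2\mathrm{Cov}(\tilde H)$ has diagonal $\kappa+o(1)$. Up to $o(1)$ in Frobenius norm, its off-diagonal entries are $\frac12\varphi^2\vartheta^2C_{jl}^2$, where $C_{jl}=x_j'J\Sigma Jx_l/\sqrt N$. By (9) and $\vartheta^2\lesssim1/N$, this part is within $o(1)$ of its mean over $Y$ given the graph. The mean of $C_{jl}^2$ is $\mathrm{tr}(J^4)/N+o(1)+O(N\|\mathcal C_{jl}\|^2)$. By (4), the last term has row sums $o(N)$. This proves (a).

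The constant $c_r$ in (10) does not depend on $s$. Taking $r=0$, the mean of $\sigma'm$ given $(\sigma,A^-)$ therefore tends to zero. This transfers to $\mathbb Q$ because the variances are bounded. The gradient of $\lambda\alpha\sum_j\sigma_jk_j$ in $Y$ is $O(\vartheta)$, so (G1) gives $\sigma'\mathbb Em\to0$.

The covariance in (b) has three parts.

- The linear parts give $u'Y\mathcal W\mathcal W_0Y'u_0/N+o(1)$, which vanishes by (8).
- The $\tilde H$ parts give $O(u'u_0)+o(1)$.
- Since $\mathrm{Cov}(H_j,x'I_0x)=\mu^2+o(1)$ uniformly, the remaining part is $O(N^{-1}\sum_j\sigma_j)+o(1)$.

For (c), the gradient of $v'm$ is $O(1)$ in $L^4$. Its Hessian is $\lambda\alpha\vartheta^2JY'\mathrm{diag}(v_jH_j)YJ$, whose norm is $O(N^{-1/2}\|v\|_4)=o(1)$ in $L^4$. The same bounds hold for $\Xi_0$. Apply (G4) to linear combinations. ∎

**Lemma A.4.** *Split the data as in Algorithm 2. From the first part, choose either at most $e^{\delta^2N}$ unit vectors or a subspace of dimension at most $\delta^2N$. With probability tending to one, $v'\Omega v=(u'v)^2+O(\sqrt\delta)$ uniformly over the chosen unit vectors.*

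*Proof.* Given the graph, the cross-covariance of the two parts is exponentially small. By (G3), we may treat them as independent. We have $\mathbb E\Omega=uu'+o(1)$. By Hanson–Wright, a fixed quadratic form deviates by $y\le1$ with probability at most $2e^{-cy^2\delta N}$. Take a union bound, over a $1/4$-net in the second case. ∎

### A.6 Proof of Theorem 3.3

*Step 1: the scalar equation.* The function $F$ is increasing and concave, with $F(0)=0$ and slope one at zero (Deshpande et al., 2017). The function $\gamma$ is increasing, as its integrand is $qw^2f/(1/f+qw)$. The function $\Lambda$ is convex on $[0,1]$, and its slope at zero is
$$\tau\int w^3f=\frac{\tau\varphi^6}{1-\varphi^2}>0.$$
Hence $F(\gamma(q))/q=\Lambda(1-q)F(\gamma(q))/\gamma(q)$ decreases strictly from $\Lambda(1)$.

It follows that $q_*>0$ exactly when $\Lambda(1)>1$, and that $q_*$ is continuous in $(\tau,\kappa)$. For $\nu\in(0,1)$, the equation
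$$
q=\nu+(1-\nu)F(\gamma(q)) \tag{12}
$$
has a unique solution $q_\nu\ge q_*$, and $q_\nu\to q_*$ as $\nu\to0$.

*Step 2: pinning.* Reveal each label independently with probability $\nu$. In the system of $N-1$ vertices, let $\langle\cdot\rangle$ be the posterior average given $Y$ and the revealed labels. Superscripts denote independent posterior samples. Given the data, the truth is one more such sample. Put $\bar u=\langle u^1\rangle$ and $q=\|\bar u\|^2$, and let $\Delta$ be the posterior covariance of $u$.

Montanari (2008, Lemma 3.1) shows that the sum of the conditional mutual informations of all pairs of labels, integrated over $\nu$, is at most $2N\log2$. The proof applies to arbitrary observations. By Pinsker's inequality, for any small $\nu_0>0$ there are $\nu_N\in[\nu_0,2\nu_0]$ with $\mathbb E\|\Delta\|_F^2\to0$. Use these values, and pass to a subsequence on which $\nu_N\to\nu$. For any data-dependent matrix $D=O_P(1)$,
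$$
(u^1)'Du^2=\bar u'D\bar u+o_P(1),\qquad (u^1)'D\bar u=\bar u'D\bar u+o_P(1). \tag{13}
$$

*Step 3: the variance of the cavity field.* We claim that under $\mathbb Q$,
$$
u'Ru=\gamma(1)+o_P(1),\qquad \bar u'R\bar u=\gamma(q)+o_P(1). \tag{14}
$$
The first statement follows from (8).

For the second, let $D$ be a bounded function of $\mathcal W$, and put $\bar y=Y'\bar u$. Given the true labels, graph and revealed set, apply (G5) to $V=u\bar y'D$. The range of $\nabla V$ lies in the matrices $ub'$, $b\in\mathbb R^T$. On that subspace, differentiating the posterior shows that $\nabla V$ acts as
$$
\mathcal J=(u'\bar u)D-DY'\big\langle(u^1-\bar u)\,u'\mathcal Q^1Y\big\rangle ,
$$
where $\mathcal Q^1$ is the precision operator of a posterior graph. By Cauchy–Schwarz, $\|\mathcal J\|_F\lesssim\sqrt N+\|Y\|^2\|\Delta\|^{1/2}$, which is $o(N)$ in $L^2$. Hence
$$\mathrm{tr}(V'\mathcal QY)=\mathrm{tr}\,\mathcal J+o_P(N).$$

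Apply (8) to the truth and to the posterior sample, and use (13). The left side equals $\bar y'D(I-\mathcal W)\bar y+o_P(N)$. Since $I+\mathcal W\mathcal F=\mathcal F$, the right side equals $q\,\mathrm{tr}(D\mathcal F)-q\,\bar y'D\mathcal W\bar y+o_P(N)$. Therefore
$$
\bar y'D\{I-(1-q)\mathcal W\}\bar y=q\,\mathrm{tr}(D\mathcal F)+o_P(N).
$$
The matrices $\mathcal W^2\{I-(1-q)\mathcal W\}^{-1}$ are bounded and Lipschitz in $q\in[0,1]$. A finite net therefore lets us substitute this random matrix for $D$. This proves (14).

*Step 4: the posterior of the new label.* Put $\bar m=\langle\sigma^1\rangle'm$. Work under $\mathbb Q$, conditionally on everything except $x$. By Lemma A.3, (13) and (14), the variables
$$
(\sigma^1)'m-\bar m,\qquad(\sigma^2)'m-\bar m,\qquad\bar m,\qquad\Xi_0
$$
are asymptotically independent and normal. The first three are centred, with variances $\gamma(1)-\gamma(q)$, $\gamma(1)-\gamma(q)$ and $\gamma(q)$.

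Computing second moments of bounded test functions shows that the posterior law of $(\sigma^1)'m-\bar m$ approaches $\mathcal N(0,\gamma(1)-\gamma(q))$ in probability. Truncating $\ell$ and using its uniform integrability, Lemma A.2 gives
$$
\langle\ell(s,\sigma^1)\rangle=\exp\big[\Xi_0-c+s\bar m+\tfrac12\{\gamma(1)-\gamma(q)\}\big]+o_P(1). \tag{15}
$$

The posterior under $\mathbb P$ is the posterior under $\mathbb Q$ tilted by $\ell$. Three consequences follow under $\mathbb P$.

1. If $s$ is not revealed, its posterior mean is $\tanh\bar m+o_P(1)$.
2. Tilting by (15) shows that, along a subsequence, $(q,s\bar m)$ converges in law to $(Q,\gamma(Q)+\sqrt{\gamma(Q)}\,\xi)$, with $\xi$ standard normal and independent of $Q$.
3. Let $q_N$ be the average squared posterior mean of all $N$ labels. Then $q_N=q+o_P(1)$, because for every $L$,
$$\|\langle\ell\,(u^1-\bar u)\rangle\|\le L\|\Delta\|^{1/2}+2\langle(\ell-L)_+\rangle.$$

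For continuous $\psi$, exchangeability of the vertices gives
$$\mathbb E[\psi(q_N)q_N]=\mathbb E[\psi(q_N)\,\mathbb E(s\mid\text{data})^2].$$
In the limit, $Q$ solves (12) almost surely, so $Q=q_\nu$. The Bayes error per vertex, with revealed labels, therefore tends to $(1-\nu)\Psi(\sqrt{\gamma(q_\nu)})$.

*Step 5: removing the revealed labels.* Any estimator based on $X$ can have its global sign chosen by majority agreement with the revealed labels. Its fraction of errors is then $\mathrm{err}+o_P(1)$. Letting $\nu_0\to0$ proves the lower bound.

For the upper bound, split the data as in Algorithm 2 and take $2\nu_0\le\delta^2$. Draw the revealed set. For every possible assignment of labels to it, compute the Bayes classifier from the first part of the data. With probability tending to one, this list has at most $e^{\delta^2N}$ members. It contains the classifier for the true assignment.

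Return the member maximising $\hat\sigma'\Omega\hat\sigma$. By Lemma A.4, its error exceeds that of this classifier by $O(\delta^{1/4})$. Let $\delta\to0$ and use the continuity in Step 1. ∎

### A.7 Proof of Theorem 3.4

We first analyse $M$ built from all $T$ observations. Fix $\zeta$ with large imaginary part, and put
$$G=(\zeta-M)^{-1},\qquad g=N^{-1}\mathrm{tr}\,G,\qquad g_u=u'Gu.$$

*Step 1: integration by parts.* Condition on a regular graph. Let $H^\circ$ have entries $H_{ij}-1$ and zero diagonal. Since all moments of $H_{ij}$ are bounded, $\max|H^\circ_{ij}|\le N^{o(1)}$ in every $L^k$. Equation (11), valid for any pair of vertices, and nonnegativity of $\Gamma(1)$ give $\|\mathbb EH^\circ\|\lesssim N/d$. By (9), $\|H^\circ\|\le N^{1/2+o(1)}$.

Direct differentiation gives
$$
\frac{\partial M}{\partial X_{it}}=\frac{e_ib'+be_i'}N,\qquad b_j=(X\mathcal W)_{jt}+\varphi H^\circ_{ij}(XJ)_{jt}.
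$$
So the derivative of $M$, between Frobenius norms, is at most $N^{-1/2+o(1)}$. Let $O$ be $I/N$ or $uu'$, and let $D$ be a bounded function of $\mathcal W$. By (G1), the variables $g$, $g_u$ and $N^{-1}\mathrm{tr}(GOXDX')$ have variance $o(1)$.

Apply the mean identity in (G5) to $V=GOXD$. With $\Theta=VJX'$,
$$
\mathrm{div}V=\mathrm{tr}(GO)\,\mathrm{tr}D+g\,\mathrm{tr}(V\mathcal WX')+\frac1N\mathrm{tr}(GV\mathcal WX')+\frac\varphi N\sum_{i,j}H^\circ_{ij}(G_{ii}\Theta_{jj}+G_{ij}\Theta_{ij}).
$$
The third term is bounded. By (8), $\|\Theta\|_F\lesssim N$, and the diagonal of $\Theta$ has Euclidean norm $\lesssim N^{3/4}$. So the last term is at most $N^{3/4+o(1)}$.

Evaluating $\mathrm{tr}(V'\mathcal QX)$ by (8), we obtain
$$
\mathrm{tr}\{GOXD(I-g\mathcal W)X'\}=o_P(N)+\begin{cases}g\,\mathrm{tr}D,&O=I/N,\\ g_u\,\mathrm{tr}(D\mathcal F),&O=uu'.\end{cases}
$$
Take $D=\mathcal W^2\{I-\mathbb E(g)\mathcal W\}^{-1}$. For the system of $N-1$ vertices, with resolvent $G^-$ and corresponding $g^-,g_u^-$, this yields
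$$
\frac{\mathrm{tr}(G^-R)}N=g^-\Big(\kappa+\tau\int\frac{w^2}{1-g^-w}\Big)+o_P(1),\qquad u'G^-Ru=g_u^-\Lambda(g^-)+o_P(1). \tag{16}
$$
These hold under $\mathbb Q$, and hence under $\mathbb P$ by contiguity.

*Step 2: the bulk.* Schur's formula gives $G_{oo}^{-1}=\zeta-M_{oo}-m'G^-m$, and $M_{oo}\to\tau\int w$. The Jacobian of $m$ in $x$ has norm at most $N^{-1/2+o(1)}$. By (G1) and Lemma A.3(a), $m'G^-m=N^{-1}\mathrm{tr}(G^-R)+o_P(1)$.

Interlacing gives $g-g^-=O(1/N)$. Averaging over the vertices and using (16),
$$g=\Big(\zeta-\kappa g-\tau\int\frac w{1-gw}\Big)^{-1}+o_P(1).$$
For large $\mathrm{Im}\,\zeta$, the right side is a contraction near zero. So $g$ converges in probability to the small solution $g_\infty$ of
$$
\zeta=\mathcal Z(g):=\frac1g+\kappa g+\tau\int\frac w{1-gw}.
$$
Also $G_{oo}\to g_\infty$.

*Step 3: the direction of the labels.* The quantity $g_u$ is an average of $N$ exchangeable terms, bounded in $L^2(\mathbb P)$ because $\|G\|\le1$. The term at $o$ is $G_{oo}(1+s\,v'm)$, where $v=G^-\sigma$. Schur's formula also gives $g_u-g_u^-=o_P(1)$.

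Write $v=\beta\sigma+v^\perp$ with $\beta=v'R\sigma/\sigma'R\sigma$. By Lemma A.3(a), $(v^\perp)'m$ and $\sigma'm$ are asymptotically uncorrelated under $\mathbb Q$. We claim that, for continuous compactly supported $\phi$,
$$
\mathbb E_{\mathbb Q}[s\,(v^\perp)'m\,\phi(\Xi)\mid\sigma,Y]\to0 \tag{17}
$$
in probability.

Recall that $\sigma'm$ is asymptotically centred normal. By symmetry, $\mathbb E[s\Upsilon\phi(\Xi)]\to0$ whenever $\Upsilon$ is a function of $x$, bounded in $L^2$, and $(\Upsilon,\Xi_0)$ is asymptotically independent of $\sigma'm$.

This applies to $\Upsilon=\sqrt Nm_j$, uniformly in $j$. Indeed, that variable is a function, from a locally equicontinuous family, of $x_j'Jx/\sqrt N$ and $x_j'I_0x/\sqrt N$. By the sup-norm bound in (8), these forms and $\sqrt Nm_j$ itself have covariance $o(1)$ with $\sigma'm$. Lemma A.3(b,c) then gives the independence.

The coordinates of $v^\perp$ exceeding $\delta_N\sqrt N$ in modulus have $\ell_1$ norm $O(\sqrt N/\delta_N)$. If $\delta_N\to0$ slowly enough, they contribute $o(1)$ both to (17) and to the covariance with $\sigma'm$. Lemma A.3(c) applies to the remaining coordinates. This proves (17).

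By Lemmas A.2 and A.3, under $\mathbb P$ the variable $s\sigma'm$ is asymptotically $\mathcal N(\gamma(1),\gamma(1))$ and independent of $g_u^-$. By (14) and (16), $\beta\gamma(1)=g_u^-\Lambda(g_\infty)+o_P(1)$.

Let $\psi$ be bounded and continuous. By exchangeability, $\mathbb E[\psi(g_u)g_u]=\mathbb E[\psi(g_u)G_{oo}(1+s\,v'm)]$. Insert a cut-off in $\Xi$, which the $L^2$ bound allows us to remove afterwards. Lemma A.2 and (17) then give
$$
\mathbb E[\psi(g_u)g_u]=\mathbb E[\psi(g_u)\,g_\infty\{1+g_u\Lambda(g_\infty)\}]+o(1).
$$
Hence, in probability,
$$
g_u\to\frac{g_\infty}{1-g_\infty\Lambda(g_\infty)}. \tag{18}
$$
Thus the empirical spectral measure of $M$ and the spectral measure of $u$ converge weakly in probability. Their limits have Stieltjes transforms $g_\infty$ and (18).

*Step 4: an atom outside the bulk.* The function $g\Lambda(g)$ has positive derivative on $[0,1]$. Since $\Lambda(1)>1$, it equals one at a unique $g_*\in(0,1)$. For $0<g\le g_*$ we have $g/(1-gw)<f$, so
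$$
g^2\frac{\mathrm d\mathcal Z}{\mathrm dg}=-1+g^2\Big(\kappa+\tau\int\frac{w^2}{(1-gw)^2}\Big)<-1+g\Lambda(g)\le0 .
$$
Put $\zeta_*=\mathcal Z(g_*)$. Then $g_\infty$ continues analytically to a neighbourhood of $[\zeta_*,\infty)$ and is real on the real axis there. So, for some $c>0$, only $o_P(N)$ eigenvalues of $M$ exceed $\zeta_*-c$.

On the other hand, (18) has a simple pole at $\zeta_*$. The limiting spectral measure of $u$ therefore has an atom there. Its mass $a_*>0$ is the residue, which is continuous in $(\tau,\kappa)$.

*Step 5: the algorithm.* For small $\delta$, these conclusions apply to the first part of the data. With probability tending to one, the subspace in Algorithm 2 then contains a unit vector $v$ with $(u'v)^2\ge a_*/2$. By Lemma A.4, $(u'\hat u)^2\ge a_*/2-O(\sqrt\delta)$.

Clipping changes a number $y$ by at most $y^2$. Therefore
$$\hat\sigma'\sigma/N=\delta\,u'\hat u+O(\delta^2)+o_P(1),$$
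which is bounded away from zero in absolute value for small $\delta$. ∎

### A.8 Proof of Corollary 3.5

If $d=o(\sqrt N)$, then $T_c\sim T_*$. If $d\gtrsim\sqrt N$, then $T_c\asymp N$. Since (1) is convex in $T$ and vanishes at zero, it is at most $1-\epsilon$ at $(1-\epsilon)T_c$ and at least $1+\epsilon$ at $(1+\epsilon)T_c$. Impossibility follows along subsequences from Theorems 3.2(a) and 3.3.

By Theorem 3.2(b) and a diagonal argument, there is $c>0$ with the following property. For large $N$ and $d\le c\sqrt N$, Algorithm 1 with parameter $\epsilon/2$ has enough data and expected error at most $1/4$.

For $d>c\sqrt N$, run Algorithm 2 on $\lceil(1+\epsilon)T_c\rceil$ observations. The limit points $(\tau,\kappa)$ lie in a compact subset of $\{\Lambda(1)>1\}$. By continuity of $a_*$, a single $\delta$ works for all of them. ∎

## References

- Baik, J. and Silverstein, J. (2006). Eigenvalues of large sample covariance matrices of spiked population models. *J. Multivariate Anal.* 97.
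- Brownlees, C., Guðmundsson, G. and Lugosi, G. (2022). Community detection in partial correlation network models. *J. Bus. Econom. Statist.* 40.
- Chatterjee, S. (2009). Fluctuations of eigenvalues and second order Poincaré inequalities. *Probab. Theory Related Fields* 143.
- Chevallier, J. and Ost, G. (2024). Community detection for binary graphical models in high dimension. arXiv:2411.15627.
- Decelle, A., Krzakala, F., Moore, C. and Zdeborová, L. (2011). Asymptotic analysis of the stochastic block model for modular networks and its algorithmic applications. *Phys. Rev. E* 84.
- Deshpande, Y., Abbe, E. and Montanari, A. (2017). Asymptotic mutual information for the balanced binary stochastic block model. *Inf. Inference* 6.
- Deshpande, Y., Sen, S., Montanari, A. and Mossel, E. (2018). Contextual stochastic block models. *NeurIPS*.
- Donoho, D. and Jin, J. (2004). Higher criticism for detecting sparse heterogeneous mixtures. *Ann. Statist.* 32.
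- Feldman, M., Misiakiewicz, T. and Romanov, E. (2025). Sparse PCA: phase transitions in the critical regime. arXiv:2412.21038.
- Guédon, O. and Vershynin, R. (2016). Community detection in sparse networks via Grothendieck's inequality. *Probab. Theory Related Fields* 165.
- Guðmundsson, G. and Brownlees, C. (2021). Detecting groups in large vector autoregressions. *J. Econometrics* 225.
- Ingster, Yu. (1997). Some problems of hypothesis testing leading to infinitely divisible distributions. *Math. Methods Statist.* 6.
- Lei, J. and Rinaldo, A. (2015). Consistency of spectral clustering in stochastic block models. *Ann. Statist.* 43.
- Lelarge, M. and Miolane, L. (2019). Fundamental limits of symmetric low-rank matrix estimation. *Probab. Theory Related Fields* 173.
- Martin, B., Agterberg, J., Cucuringu, M., Luati, A. and Sanna Passino, F. (2026). Spectral clustering of network time series via the sample covariance matrix. arXiv:2608.02922.
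- Massoulié, L. (2014). Community detection thresholds and the weak Ramanujan property. *STOC*.
- Montanari, A. (2008). Estimating random variables from random sparse observations. *Eur. Trans. Telecommun.* 19.
- Mossel, E., Neeman, J. and Sly, A. (2015). Reconstruction and estimation in the planted partition model. *Probab. Theory Related Fields* 162.
- Mossel, E., Neeman, J. and Sly, A. (2018). A proof of the block model threshold conjecture. *Combinatorica* 38.
- Perry, A., Wein, A., Bandeira, A. and Moitra, A. (2018). Optimality and sub-optimality of PCA I: spiked random matrix models. *Ann. Statist.* 46.
- Pisier, G. (1986). Probabilistic methods in the geometry of Banach spaces. *Lecture Notes in Math.* 1206.
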